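\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On embeddings of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For mixing finite Markov chains with rational transition probabilities we prove that the existence of an embedding is undecidable. This holds for a fixed source, and also for a fixed target, on instances that satisfy the periodic point condition and the strict entropy inequalities. If the weight-per-symbol polytope of the source lies in the relative interior of that of the target, then conditions on periodic points and pressure characterize the existence of a non-surjective weight-preserving embedding, and the question is decidable.
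\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite strongly connected directed graph with at least one edge, parallel edges being allowed. Its bi-infinite paths form the edge shift $X_G$, and we write $S$ for the shift map. General references are \cite{LM} and \cite{PT}. The graph is weighted if each edge $e$ carries a number $\wt(e)>0$. The weight of a path is the product of the weights of its edges. If the weights of the edges that leave each vertex add up to one, then $G$ is a Markov chain, which is mixing if $G$ is aperiodic. By taking the edges as states one obtains the usual description by a stochastic matrix.

An embedding of a weighted graph $G$ into a weighted graph $H$ is an injective continuous map $\varphi:X_G\to X_H$ that commutes with $S$, for which there is a $c>0$ such that
\[
\wt(\varphi(x)_{[0,n)})=c^n\wt(x_{[0,n)})\qquad\text{whenever } S^nx=x. \tag{1.1}
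\]
For Markov chains the constant is needed, since the probability of staying in a proper subshift decays exponentially. It can be absorbed into the weights of $G$. If $c=1$ we call $\varphi$ weight-preserving.

In a chain of maximal entropy the weight of a cycle depends only on its length, so between two such chains (1.1) is automatic. Here Krieger's theorem \cite{Kr} applies: a non-surjective embedding into a mixing target exists exactly if the target has larger entropy, and at least as many orbits of each least period. The theorem has been extended to embeddings that stay injective under a given factor map \cite{Mac}, and, with decidable conditions, to near Markov sofic targets \cite{MMW}.

The embedding problem for general Markov chains was taken up by Marcus and Tuncel \cite{MT1}, in terms of the entropy at a weight-per-symbol. In \cite{MT2} they attached further invariants to the faces of the weight-per-symbol polytope. We know of no characterization of embeddability in general, and of no earlier result on its decidability. We show that no decidable characterization exists.

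In Section 4 we treat the case in which the polytope of the source avoids the relative boundary of the polytope of the target. There the analogue of Krieger's theorem holds, and gives a decision procedure. The proof adapts the marker method of \cite{Kr}, using paths of prescribed weight that are supplied in Section 3. We have not been able to compare this statement with the text of \cite{MT1}, and we claim no priority for it.

Section 6 contains the main result. There are mixing chains $G_0,G_1,\dots$ with rational transition probabilities such that every recursively enumerable set of non-negative integers equals
\[
\{k: G_k \text{ embeds into } H\}
\]
for some mixing chain $H$ with rational transition probabilities. It is also undecidable into which chains $G_0$ embeds, although $G_0$ has only two vertices and five edges.

The graphs for this are built in Section 5. In the target, a path can pick up an arbitrary surplus of weight on entering a full $2$-shift, provided that it gives the surplus back on leaving. A block code cannot pass information across a long stay in the $2$-shift, so it must use the same surplus on all long stays. The number of paths with a given surplus is governed by a polynomial, and there are enough of them only at its zeros. To realize these numbers we add a dominating exponential term, a device due to Turakainen \cite{Tu} that Bell, Halava and Hirvensalo \cite{BHH} combined with Hilbert's tenth problem for probabilistic automata.

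\section{Preliminaries}
We write $\Z_+$ for the non-negative integers and $\ell(\pi)$ for the length of a path $\pi$. A cycle is a closed path of positive length, and a loop is a cycle of length one. The weight of a periodic orbit is taken over its least period.

The weights of two weighted graphs generate a free abelian subgroup of the positive reals. We identify it with $\Z^d$, and denote by $v(\pi)\in\Z^d$ the weight of $\pi$ in this additive notation. The weight-per-symbol polytope $W(G)$ is the convex hull of the points $v(\gamma)/\ell(\gamma)$, where $\gamma$ runs through the cycles of $G$. The simple cycles suffice to span it. For $\alpha\in W(G)$ let $h_G(\alpha)$ be the largest entropy of an invariant probability measure on $X_G$ under which $v(x_0)$ has mean $\alpha$.

For $t\in\R^d$ the pressure $P_G(t)$ is the logarithm of the spectral radius of the matrix whose $(i,j)$ entry is the sum of $e^{\langle t,v(e)\rangle}$ over the edges $e$ from $i$ to $j$. We use the following standard consequences of Perron--Frobenius theory. One has
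\[
P_G(t)=\limsup_{n\to\infty}\frac1n\log\sum_{S^nx=x}e^{\langle t,v(x_{[0,n)})\rangle}
\ \ge\ \max_{\alpha\in W(G)}\langle t,\alpha\rangle. \tag{2.1}
\]
For each $t$ there is a $C$ such that the number of paths in $G$ of length $n$ and weight $z$ is at most
\[
Ce^{nP_G(t)-\langle t,z\rangle}. \tag{2.2}
\]
The function $P_G$ is smooth, and for each $t$ there is an ergodic Markov measure with mean $\nabla P_G(t)$ and entropy $P_G(t)-\langle t,\nabla P_G(t)\rangle$. Deleting an edge lowers the spectral radius strictly.

Let $o_n(G,z)$ be the number of orbits in $X_G$ of least period $n$ and weight $z$. We consider the conditions
\begin{align*}
o_n(G,z)&\le o_n(H,z), && n\ge 1,\ z\in\Z^d, \tag{P}\\
P_G(t)&<P_H(t), && t\in\R^d. \tag{E}
\end{align*}

\begin{lemma}\label{nec}
If there is a non-surjective weight-preserving embedding of $G$ into $H$, then {\rm (P)} and {\rm (E)} hold.
\end{lemma}
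\begin{proof}
Condition (P) is clear. The image omits a word, that is, an edge of a higher block presentation of $H$. Now (E) follows from (2.1).
\end{proof}

We need the marker lemma (\cite[Lemma 2]{Kr}, \cite[Lemma 10.1.8]{LM}). For each $N\ge1$ it provides a clopen set $U\subset X_G$ such that the sets $S^iU$, $0\le i<N$, are disjoint, and such that $x_{[-N,N]}$ has a period less than $N$ whenever $S^ix\notin U$ for $-N<i<N$. We also use that two sequences with periods less than $N$ coincide if they agree in $2N$ consecutive places.

Finally we need the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}. Every recursively enumerable subset of $\Z_+$ has the form
\[
\{k\in\Z_+: F(k,\delta)=0\text{ for some }\delta\in\Z_+^r\}
\]
with an integer polynomial $F$, and it is undecidable whether a given integer polynomial has a zero in non-negative integers.

\section{Auxiliary paths}
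In this section $H$ is aperiodic, $W(G)$ lies in the relative interior of $W(H)$, and (P) and (E) hold.

We first normalize the weights, in the manner of \cite{PS}. Let $\Gamma\subset\Z\times\Z^d$ be generated by the vectors $(\ell(\gamma),v(\gamma))$ of the cycles of $H$. By (P) it also contains those of the cycles of $G$. By aperiodicity,
\[
\Gamma=\Z(1,z_0)\oplus(\{0\}\times\Delta)
\]
for some $z_0$ and some subgroup $\Delta\subset\Z^d$. Put $\bar v=v-\ell z_0$. In each of the two graphs choose paths $\pi_i$ from a base vertex to the vertices $i$, and give an edge $e$ from $i$ to $j$ the new weight $\bar v(\pi_ie)-\bar v(\pi_j)$. This lies in $\Delta$, as one sees by closing up $\pi_ie$ and $\pi_j$ with the same path. In both graphs the weight of a cycle $\gamma$ changes by $-\ell(\gamma)z_0$, which affects neither our hypotheses nor the set of weight-preserving embeddings. Identifying $\Delta$ with $\Z^m$, we may therefore assume that all weights lie in $\Z^m$ and that $\Gamma=\Z\times\Z^m$. Then $W(H)$ has interior points in $\R^m$. Fix $\rho>0$ such that the closed $\rho$-neighbourhood $K$ of $W(G)$ lies in the interior of $W(H)$.

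By (E) the entropy of $X_H$ is positive. After passing to a higher block presentation we can thus fix a vertex $o$ of $H$ that is avoided by some cycle. A \emph{return} is a cycle at $o$ that meets $o$ only at its ends. There are arbitrarily long returns. For a set $R$ of returns, $R^*$ is the set of their finite concatenations.

\begin{lemma}\label{fill}
There is a finite set $R_0$ of returns such that for all large $n$ and all $z\in\Z^m\cap nK$ some path in $R_0^*$ has length $n$ and weight $z$.
\end{lemma}
\begin{proof}
For each simple cycle $\gamma$ of $H$ take two cycles at $o$ of the form $\pi\gamma^j\pi'$ and $\pi\gamma^{j+1}\pi'$. Call the resulting cycles $\gamma_i$, and put $u_i=(\ell(\gamma_i),v(\gamma_i))$. The $u_i$ generate $\Z^{1+m}$. If $j$ is large, then $\{1\}\times K$ lies in the interior of the cone that they span.

Choose an integer $C\ge0$ such that each of the finitely many lattice points in $\sum_i[0,1]u_i$ is an integer combination of the $u_i$ with coefficients at least $-C$. For large $n$ and $z\in\Z^m\cap nK$ we can write $(n,z)-C\sum_iu_i=\sum_i\lambda_iu_i$ with real $\lambda_i\ge0$. Then
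\[
(n,z)-\sum_i(C+\lfloor\lambda_i\rfloor)u_i
\]
is one of those lattice points. Hence $(n,z)$ is a non-negative integer combination of the $u_i$. Let $R_0$ consist of the returns that occur in the $\gamma_i$.
\end{proof}

\begin{lemma}\label{count}
There is a finite set $R\supset R_0$ of returns with the following property. For every return $\mu$ and all sufficiently large $n$, there is an injection of the paths of length $n$ in $G$ into $\mu R^*$ that preserves length and weight.
\end{lemma}
\begin{proof}
Fix $\alpha\in W(G)$. By (2.1), $P_H(t)-\langle t,\alpha\rangle\ge\rho|t|$, so this function attains a minimum $h$ at some $t$. There is then an ergodic measure on $X_H$ with mean $\alpha$ and entropy $h$. By (E) and (2.1) there is a $\kappa>0$ with
\[
0\le P_G(t)-\langle t,\alpha\rangle=h-4\kappa.
\]
Choose $\eta\in(0,1)$ and $\varepsilon>0$ such that
\[
(1-\eta)(h-\kappa)\ge h-2\kappa,\qquad 2\varepsilon\le\eta\rho,\qquad \varepsilon|t|\le\kappa.
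\]
Apply the ergodic theorem and the Shannon--McMillan theorem, and connect the typical paths to $o$ by paths of a fixed length. This gives a $\lambda$ and a set $\mathcal C_\alpha$ of at least $e^{\lambda(h-\kappa)}$ cycles $\gamma$ at $o$ with $\ell(\gamma)=\lambda$ and $|v(\gamma)-\lambda\alpha|\le\varepsilon\lambda$.

Finitely many of the open balls with centre $\alpha$ and radius $\varepsilon/2$, where $\varepsilon$ depends on $\alpha$, cover $W(G)$. Let $R$ consist of $R_0$ and of the returns that occur in the corresponding sets $\mathcal C_\alpha$.

Now let $\mu$ be given, let $n$ be large, and let $z$ be the weight of a path of length $n$ in $G$. Such a path decomposes into cycles and a bounded remainder, so $z/n$ lies in one of the chosen balls, say the one at $\alpha$. By (2.2), at most $Ce^{n(h-3\kappa)}$ paths in $G$ have length $n$ and weight $z$.

Put $n'=n-\ell(\mu)$, $z'=z-v(\mu)$ and $j=\lfloor(1-\eta)n'/\lambda\rfloor$. Since $n$ is large, $|z'-n'\alpha|\le\varepsilon n'$. For a concatenation $\omega$ of $j$ members of $\mathcal C_\alpha$ put $n''=n'-j\lambda$ and $z''=z'-v(\omega)$. Then $n''\ge\eta n'$ and
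\[
|z''-n''\alpha|\le2\varepsilon n'\le\rho n''.
\]
By Lemma \ref{fill}, $\mu\omega$ extends to a path in $\mu R^*$ of length $n$ and weight $z$. There are at least $e^{j\lambda(h-\kappa)}\ge C'e^{n(h-2\kappa)}$ choices of $\omega$, with $C'>0$ independent of $n$ and $z$. For large $n$ this exceeds $Ce^{n(h-3\kappa)}$.
\end{proof}

\section{Embeddings into the interior}

\begin{theorem}\label{int}
Let $G$ and $H$ be weighted graphs such that $H$ is aperiodic and $W(G)$ lies in the relative interior of $W(H)$. There is a non-surjective weight-preserving embedding of $G$ into $H$ if and only if {\rm (P)} and {\rm (E)} hold.
\end{theorem}
\begin{proof}
Necessity is Lemma \ref{nec}. For sufficiency we use the setting of Section 3.

We begin with the periodic points. Choose a return $\mu\notin R$. Distinct paths of length $n$ in $\mu R^*$ generate distinct orbits of least period $n$. Use Lemma \ref{count} for the large periods, and (P) for the finitely many other periods. This gives a weight-preserving injection $\iota$ of the periodic points of $X_G$ into those of $X_H$ that commutes with $S$. There is a common bound $\ell_0$ on the lengths of the returns that belong to $R$ or occur in a point $\iota(p)$.

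Let $V$ be the number of vertices of $H$, and choose a return $\nu$ with $\ell(\nu)>\ell_0+V$. By Lemma \ref{count} there are an $N$ and an injection $\theta$ of the paths in $G$ of length at least $N$ into $\nu R^*$ that preserves length and weight. On the finite set of points $p\in X_G$ of least period less than $N$ choose a function $g$ with values in $\Z^m$ such that
\[
v(\iota(p)_0)-v(p_0)=g(Sp)-g(p). \tag{4.1}
\]
For a sufficiently large $M>\max(2N,\ell(\nu))$, and for each of these points $p$, there are paths of length $M$
\[
I(p)=\nu\omega\pi,\qquad O(p)=\pi'\omega',\qquad \omega,\omega'\in R^*,
\]
with the following properties. The path $\pi$ is a shortest path from $o$ to the initial vertex of $\iota(p)_M$, the path $\pi'$ is a shortest path from the initial vertex of $\iota(p)_{-M}$ to $o$, and
\[
v(I(p))=v(p_{[0,M)})+g(S^Mp),\quad v(O(p))=v(p_{[-M,0)})-g(S^{-M}p). \tag{4.2}
\]
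Indeed, the weights per symbol required of $\omega$ and $\omega'$ are within $O(1/M)$ of $W(G)$, so Lemma \ref{fill} applies.

Let $U$ be the marker set for $N$. For $x\in X_G$ the times $i$ with $S^ix\in U$ cut $\Z$ into intervals $[i,j)$ of length at least $N$, whose ends may be infinite. If $j-i\le3M$, put
\[
\varphi(x)_{[i,j)}=\theta(x_{[i,j)}).
\]
If $j-i>3M$, then every block $x_{[n-N,n+N]}$ with $i+N\le n\le j-N$ has a period less than $N$. Neighbouring blocks share $2N$ places, so $x$ agrees on $[i,j)$ with a unique point $p\in X_G$ of least period less than $N$. Put
\[
\varphi(x)_{[i,j)}=I(S^ip)\ \iota(p)_{[i+M,j-M)}\ O(S^jp),
\]
where the first or last factor is omitted at an infinite end. These rules are local, and the pieces meet at $o$, so $\varphi$ is a sliding block code into $X_H$. By (4.1) and (4.2) it preserves the weight on every finite interval $[i,j)$. A periodic point $p$ whose orbit misses $U$ is sent to $\iota(p)$. Thus (1.1) holds with $c=1$.

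We claim that $\nu$ starts in $\varphi(x)$ only at the cut times. It suffices to examine the paths $\pi\,\iota(p)_{[i+M,j-M)}\,\pi'$. If $\iota(p)$ visits $o$, the returns in such a path have length at most $\ell_0+V$. If it does not, the path is a single return of length greater than $M$, or else is infinite and contains no return. This proves the claim.

Hence $\varphi(x)$ determines the intervals. On a short interval it determines $x$, because $\theta$ is injective. On a long interval it displays more than $2N$ consecutive symbols of $\iota(p)$, and so determines $p$. Therefore $\varphi$ is injective. By (E) and (2.1) it is not surjective.
\end{proof}

For rational weights the theorem gives a decision procedure. In the variables $e^{t_i}$, condition (E) is a first-order statement about the real field, and so is decidable by Tarski's theorem. If it holds, search simultaneously for a violation of (P) and for a block code that is injective and weight-preserving. Injectivity of a block code is decidable, and the weights need only be compared on the simple cycles of a higher block graph. Exactly one of the searches ends.

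\section{Auxiliary graphs}
We return to multiplicative weights. For a vector $z$ of non-negative integers, $|z|$ now denotes the sum of its entries. Let $A_0,\dots,A_r$ be disjoint alphabets of two letters each, and put $\mathcal A=A_0^*A_1^*\cdots A_r^*$. A word has \emph{content} $z\in\Z_+^{r+1}$ if it has $z_i$ letters from $A_i$ for each $i$.

\begin{lemma}\label{lang}
From $F\in\Z[z_0,\dots,z_r]$ one can compute an integer $s\ge2$ and a finite list of regular subsets of $\mathcal A$ such that, for every $z$, the numbers of their words of content $z$ add up to $2^{s+|z|}-F(z)^2$.
\end{lemma}
\begin{proof}
Write $F^2=\sum_{j=1}^{J}B_j-\sum_{j=1}^{J'}B'_j$, where every term is a product $B=\prod_i\binom{z_i}{m_i}$, and repetitions are allowed. Mark one letter in each $A_i$. The words in $\mathcal A$ that contain, for each $i$, the marked letter of $A_i$ exactly $m_i$ times form a regular language $L(B)$. It has $B(z)$ words of content $z$, while $\mathcal A$ has $2^{|z|}$. Choose $s\ge2$ with $2^s\ge J$. List the languages $\mathcal A\setminus L(B_j)$, the languages $L(B'_j)$, and $2^s-J$ copies of $\mathcal A$.
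\end{proof}

For $k\in\Z_+$ let $G_k$ be the graph with vertices $a,b_0,\dots,b_k$, where we write $b=b_k$, and with the following edges:
\begin{itemize}
\item a loop of weight $6$ at $a$, and an edge of weight $1$ from $a$ to $b_0$;
\item two edges of weight $7/2$ from $b_{j-1}$ to $b_j$, for $1\le j\le k$;
\item two loops of weight $1$ at $b$, and an edge of weight $5$ from $b$ to $a$.
\end{itemize}
The weights leaving each vertex add up to $7$. Division by $7$ makes $G_k$ a mixing Markov chain.

An \emph{excursion} is a cycle at $a$, other than the loop, that meets $a$ only at its ends. Label the two edges of each parallel pair by $0$ and $1$. The excursions of $G_k$ with $n$ loops at $b$ then correspond to the binary words of length $k+n$. They have length $k+n+2$ and weight $5(7/2)^k$.

Let $F$ and $s$ be as in Lemma \ref{lang}. Put $p_0=7/2$, and choose distinct primes $p_1,\dots,p_r,q,q'$ greater than $7$. We assemble a weighted graph $C_F$ from the following four parts. The automata in it are deterministic and mutually disjoint, and each of their states lies on a path from the initial state to a final state.
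\begin{enumerate}
\item Take vertices $a$ and $b$, a loop of weight $6$ at $a$, and two loops of weight $1$ at $b$, labelled $0$ and $1$.
\item Take a vertex $u$ with two loops of weight $p_0$, an edge of weight $1$ from $a$ to $u$, and an edge of weight $5$ from $u$ to $a$. For $\tau=1,2$ add an edge of weight $q^\tau$ from $u$ to $b$, and an edge of weight $5q^{-\tau}$ from $b$ to $a$.
\item For each non-empty language in the list of Lemma \ref{lang} take an automaton that accepts it, and give its edges with label in $A_i$ the weight $p_i$. Add edges of weight $1$ from $a$ to its initial state, and from each of its final states to $b$.
\item Take an automaton that accepts $A_1^*\cdots A_r^*$, and give its edges with label in $A_i$ the weight $p_i^{-1}$. Add an edge of weight $1$ from $b$ to its initial state. From each of its final states add a new path of length $s-1$ to $a$, whose last edge has weight $5$ and whose other edges have weight $1$.
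\end{enumerate}
In the weight of a path in $C_F$, the exponent of the prime $3$ counts the loops at $a$, and the exponent of the prime $5$ counts the other edges into $a$.

An \emph{entry} is a path in $C_F$ from $a$ to $b$ that meets these vertices only at its ends. An \emph{exit} is such a path from $b$ to $a$. They are listed in the following table, in which $j\in\Z_+$, $\tau\in\{1,2\}$, $z\in\Z_+^{r+1}$ and $\delta\in\Z_+^r$.
\[
\begin{array}{l|c|c|c}
 & \text{weight} & \text{length} & \text{number}\\ \hline
\text{entries from part (2)} & p_0^jq^\tau & j+2 & 2^j\\[2pt]
\text{entries from part (3)} & p_0^{z_0}\cdots p_r^{z_r} & |z|+2 & 2^{s+|z|}-F(z)^2\\[2pt]
\text{exits from part (2)} & 5q^{-\tau} & 1 & 1\\[2pt]
\text{exits from part (4)} & 5p_1^{-\delta_1}\cdots p_r^{-\delta_r} & |\delta|+s & 2^{|\delta|}
\end{array}
\]
An excursion of $C_F$ through $b$ consists of an entry, some loops at $b$, and an exit. Suppose that it has weight $5p_0^k$. By unique factorization there are two cases. Either the entry has weight $p_0^kq^\tau$ and the exit has weight $5q^{-\tau}$, and we say that the excursion has \emph{type} $\tau$. Or the entry belongs to $z=(k,\delta)$ and the exit belongs to $\delta$, and we say that it has \emph{type} $\delta$. The weight of the entry determines the type.

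\begin{lemma}\label{types}
Among the excursions of $C_F$ of length $k+n+2$ and weight $5p_0^k$, the number of those of type $\tau$ is $2^{k+n-1}$ if $n\ge1$. The number of those of type $\delta$ is
\[
2^{k+n}-2^{\,n-s-|\delta|}F(k,\delta)^2
\]
if $n\ge s+2|\delta|$, and is zero otherwise.
\end{lemma}
\begin{proof}
The number of loops at $b$ has to be $n-1$ for type $\tau$, and $n-s-2|\delta|$ for type $\delta$. Multiply the numbers of choices for the entry, the loops and the exit.
\end{proof}

There are also $2^k$ excursions of length $k+2$ and weight $5p_0^k$ that go from $u$ directly back to $a$. Using these for $n=0$, and the two types $\tau$ for $n\ge1$, we fix an injection $\psi$ of the excursions of $G_k$ into those of $C_F$ that preserves length and weight.

We complete $C_F$ to a graph $H_F$. Add four new vertices with three loops each, of weight $1$ at the first vertex, $5$ at the second, $6$ at the third, and $7/2$ at the fourth. All weights so far are integer multiples of
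\[
\epsilon=(2q^2q'p_1\cdots p_r)^{-1}.
\]
Add an edge of weight $\epsilon$ from every vertex to every other vertex. Then add loops of weight $\epsilon$ until the sum of the outgoing weights is the same at all vertices. Division by this sum makes $H_F$ a mixing Markov chain with rational transition probabilities. Because of the constant in (1.1), these divisions do not affect the existence of an embedding, and we continue with the undivided weights.

\begin{lemma}\label{cond}
For all $k$ and $F$ the pair $G_k,H_F$ satisfies {\rm (P)} and {\rm (E)}, and
\[
h_{G_k}(\alpha)<h_{H_F}(\alpha),\qquad\alpha\in W(G_k).
\]
\end{lemma}
\begin{proof}
Apply $\psi$ to the excursions of a periodic point, and leave the periodic points without excursions unchanged. This is a weight-preserving injection of the periodic points of $X_{G_k}$ into $X_{C_F}$ that commutes with $S$. It gives (P), and by (2.1) it gives $P_{G_k}\le P_{C_F}<P_{H_F}$.

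Each $\alpha\in W(G_k)$ is a convex combination of the vectors that represent $1$, $5$, $6$ and $7/2$. The same combination of the uniform Bernoulli measures on the four triples of loops has mean $\alpha$ and entropy $\log 3$. This exceeds the topological entropy of $X_{G_k}$.
\end{proof}

\section{Undecidability}

\begin{lemma}\label{if}
If $F(k,\delta)=0$ for some $\delta\in\Z_+^r$, then $G_k$ embeds into $H_F$.
\end{lemma}
\begin{proof}
By the table we can index the entries that belong to $(k,\delta)$ by the binary words of length $s+k+|\delta|$, and the exits that belong to $\delta$ by the binary words of length $|\delta|$.

A point $x\in X_{G_k}$ is made up of loops at $a$ and of excursions, where we now admit excursions that are infinite in one or both directions. To obtain $\varphi(x)$, keep the loops at $a$, and apply $\psi$ to the excursions with fewer than $s+2|\delta|$ loops at $b$. Recode every other excursion as follows.
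\begin{itemize}
\item If it has a beginning, replace its first $k+|\delta|+2$ edges by the entry that is indexed by its first $s+k+|\delta|$ binary letters.
\item If it has an end, replace its last $|\delta|+s$ edges by the exit that is indexed by its last $|\delta|$ binary letters.
\item At each of its remaining times $i$, put the loop at $b$ that has the label of $x_{i+s-1}$.
\end{itemize}
To check the indices, let the excursion occupy the times $0,\dots,k+n+1$. Its letters then stand at the times $1,\dots,k+n$. The third rule concerns the times $i$ with $k+|\delta|+2\le i\le k+n+1-|\delta|-s$. It copies the letters at the times $s+k+|\delta|+1,\dots,k+n-|\delta|$, which are exactly those not recorded by the entry or the exit. In the same way every letter of an infinite excursion is recorded.

The rules are local, so $\varphi$ is a sliding block code. The paths $x$ and $\varphi(x)$ visit $a$ at the same times, and each excursion can be recovered from its image. So $\varphi$ is injective. Finite excursions keep their weight, and points that consist of loops at $b$ are merely shifted. Thus (1.1) holds with $c=1$.
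\end{proof}

\begin{lemma}\label{onlyif}
If $G_k$ embeds into $H_F$, then $F(k,\delta)=0$ for some $\delta\in\Z_+^r$.
\end{lemma}
\begin{proof}
Let $\varphi$ be an embedding with constant $c$, and let $\varphi(x)_0$ depend only on $x_{[-L,L]}$.

Fixed points go to fixed points, so $H_F$ has loops of weights $6c$ and $c$. The only weight of an edge of $H_F$ that involves the prime $3$ is $6$. Hence $c=1$. The prime $q'$ occurs only in $\epsilon$, so the image of a periodic point has no edge of weight $\epsilon$. By the density of the periodic points, the same holds for all images. Since $X_{G_k}$ is topologically transitive, its image lies in a single component of the graph that remains when these edges are deleted. This component has loops of weights $1$ and $6$, so it is $C_F$.

It follows that a block of $2L+1$ loops at $a$ is coded to the loop at $a$. Next consider a cycle of weight $1$ in $C_F$. The exponents of $3$ and $5$ show that it avoids $a$. It therefore stays at $b$, at $u$, or within one automaton. Cycles at $u$ and in part (3) have weight greater than $1$, and cycles in part (4) have weight less than $1$. So the cycle stays at $b$. Every block of loops at $b$ extends to a periodic point of weight $1$. Consequently every block of $2L+1$ loops at $b$ is coded to a loop at $b$.

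Put $n=4L+2$ and $T=k+n+2L+3$. Let $w'$ and $w''$ be binary words of lengths $k+2L+1$ and $2L+1$. Let $x$ be the point of period $T$ that has loops at $a$ at the times $-2L-1,\dots,-1$, and the excursion with word $w'w''$ at the times $0,\dots,k+n+1$. Put $y=\varphi(x)$.

Over $T$ steps $y$ has weight $6^{2L+1}\cdot5p_0^k$. The exponents of $3$ and $5$ show that a period of $y$ consists of $2L+1$ loops at $a$ and a single excursion $e(w',w'')$, which has length $k+n+2$ and weight $5p_0^k$. This excursion determines the orbit of $y$. Different pairs $(w',w'')$ give different orbits in $X_{G_k}$. So the $2^{k+n}$ excursions $e(w',w'')$ are distinct.

The point $y$ has the loop at $a$ at the times $-L-1$ and $T-L-1$, and it has loops at $b$ at all times from $k+L+1$ to $k+n-L$. Hence $e(w',w'')$ passes through $b$. Its entry lies within $y_{[-L-1,\,k+L+1]}$, which depends only on $w'$. Its exit lies within $y_{[k+n-L,\,T-L-1]}$, which depends only on $w''$. Denote the weights of the entry and of the exit by $f_-(w')$ and $f_+(w'')$. Then
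\[
f_-(w')f_+(w'')=5p_0^k\qquad\text{for all } w',w''.
\]
Therefore $f_-$ is constant, and all $2^{k+n}$ excursions have the same type. By Lemma \ref{types} this can only be a type $\delta$ with $F(k,\delta)=0$.
\end{proof}

\begin{theorem}\label{main}
The embedding problem for mixing Markov chains with rational transition probabilities is undecidable. More precisely:
\begin{enumerate}
\item[(a)] It is undecidable whether the chain $G_0$ embeds into a given such chain.
\item[(b)] For every recursively enumerable set $D\subset\Z_+$ there is such a chain $H$ with
\[
D=\{k: G_k\text{ embeds into }H\}.
\]
In particular there is a fixed chain for which it is undecidable whether a given chain embeds into it.
\end{enumerate}
Both statements remain true if the constant $c$ in {\rm (1.1)} is prescribed, and if one admits only pairs that satisfy, once $c$ is absorbed into the source, the conditions {\rm (P)}, {\rm (E)} and $h_G<h_H$ on $W(G)$.
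\end{theorem}
\begin{proof}
The chain $H_F$ is computable from $F$. By Lemmas \ref{if} and \ref{onlyif}, $G_k$ embeds into $H_F$ if and only if $F(k,\cdot)$ has a zero in $\Z_+^r$. For (a), let $F$ run through the polynomials that do not involve $z_0$. For (b), take a polynomial that represents $D$. In terms of the undivided weights every embedding has $c=1$, and Lemma \ref{cond} gives the last assertion.
\end{proof}

The polytope $W(G_k)$ lies in the proper face of $W(H_F)$ on which the exponent of $q'$ vanishes. Thus the hypothesis on the polytopes in Theorem \ref{int} cannot be dropped, and no decidable condition added to (P) and (E) characterizes embeddability in general.

\begin{thebibliography}{MMW}

\bibitem[BHH]{BHH}{\sc P.~C.~Bell, V.~Halava and M.~Hirvensalo},
{\it Decision problems for probabilistic finite automata on bounded languages},
Fund. Inform. {\bf 123} (2013), 1--14

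\bibitem[Kr]{Kr}{\sc W.~Krieger},
{\it On the subsystems of topological Markov chains},
Ergod. Th. \& Dynam. Sys. {\bf 2} (1982), 195--202

\bibitem[LM]{LM}{\sc D.~Lind and B.~Marcus},
{\it An introduction to symbolic dynamics and coding},
Cambridge University Press (1995)

\bibitem[Mac]{Mac}{\sc S.~MacDonald},
{\it Encoding subshifts through sliding block codes},
arXiv:2210.08150

\bibitem[MMW]{MMW}{\sc B.~Marcus, T.~Meyerovitch and C.~Wu},
{\it A Krieger embedding theorem for near Markov sofic shifts},
arXiv:2606.25475

\bibitem[MT1]{MT1}{\sc B.~Marcus and S.~Tuncel},
{\it Entropy at a weight-per-symbol and embeddings of Markov chains},
Invent. Math. {\bf 102} (1990), 235--266

\bibitem[MT2]{MT2}{\sc B.~Marcus and S.~Tuncel},
{\it The weight-per-symbol polytope and scaffolds of invariants associated with Markov chains},
Ergod. Th. \& Dynam. Sys. {\bf 11} (1991), 129--180

\bibitem[Mat]{Mat}{\sc Yu.~V.~Matiyasevich},
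{\it Hilbert's tenth problem},
MIT Press (1993)

\bibitem[PS]{PS}{\sc W.~Parry and K.~Schmidt},
{\it Natural coefficients and invariants for Markov-shifts},
Invent. Math. {\bf 76} (1984), 15--32

\bibitem[PT]{PT}{\sc W.~Parry and S.~Tuncel},
{\it Classification problems in ergodic theory},
Cambridge University Press (1982)

\bibitem[Tu]{Tu}{\sc P.~Turakainen},
{\it Generalized automata and stochastic languages},
Proc. Amer. Math. Soc. {\bf 21} (1969), 303--309

\end{thebibliography}
\end{document}
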